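\documentclass[12pt,oneside,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\LL}{\mathcal L}
\newcommand{\KK}{\mathcal K}
\newcommand{\Lind}{\mathcal L^{\mathrm{ind}}}
\newcommand{\bM}{\mathbf M}
\newcommand{\bN}{\mathbf N}
\newcommand{\bK}{\mathbf K}
\newcommand{\rest}{{\restriction}}
\newcommand{\elem}{\preccurlyeq}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\FV}{FV}
\DeclareMathOperator{\Mod}{Mod}

\title{The uniqueness of Shelah's logic}
\author{Claude}
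\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\kappa=\beth_\kappa$. We prove that Shelah's logic $\LL^1_\kappa$ is the only logic between $\LL_{\kappa\omega}$ and $\LL_{\kappa\kappa}$ that has interpolation. If $0^\#$ does not exist, it is even the only logic above $\LL_{\kappa\omega}$ that has interpolation and a L\"owenheim--Skolem Theorem witnessed by Skolem functions. This is a Lindstr\"om Theorem in which interpolation takes the place of compactness. We also show that for every singular strong limit $\nu$ of countable cofinality there is a logic with interpolation between $\LL_{\nu^+\omega}$ and $\LL_{\nu^+\nu}$, and that there is none between $\LL_{\omega_2\omega}$ and $\LL_{\infty\omega_2}$. These results answer two questions of Shelah and one of V\"a\"an\"anen and Veli\v ckovi\'c.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

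\subsection*{Interpolation in place of compactness}

Few extensions of first order logic have interpolation. Among the infinitary logics $\LL_{\kappa\lambda}$ the only one is $\LL_{\omega_1\omega}$ (L\'opez-Escobar \cite{LE}, Malitz \cite{Mal}). Malitz showed, however, that for regular $\kappa$ a valid implication of $\LL_{\kappa\omega}$ has an interpolant in $\LL_{(2^{<\kappa})^+\kappa}$. This left the problem of finding the logics with interpolation that lie between the finite-quantifier and the infinite-quantifier languages.

Shelah \cite{Sh} found such a logic for every cardinal $\kappa=\beth_\kappa$. His logic $\LL^1_\kappa$ lies between $\LL_{\kappa\omega}$ and $\LL_{\kappa\kappa}$, and is obtained from a game in which the second player may cut each challenge into countably many pieces. He gave two characterizations of it in the style of Lindstr\"om \cite{Li}. It is maximal with respect to a strong undefinability of well order, which asks for ill-founded models covered by countably many small internal sets. It is also minimal among the $\Delta$-closed logics that express a countable covering property. V\"a\"an\"anen and Veli\v ckovi\'c \cite{VV} added a characterization by means of submodel relations. Kivim\"aki, V\"a\"an\"anen and Villaveces \cite{KVV} built Cartagena logic, a sublogic with an explicit syntax, which lacks interpolation but has $\LL^1_\kappa$ as its $\Delta$-closure.

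Countable covers occur in the definition of $\LL^1_\kappa$ and again in the hypotheses of both of Shelah's characterizations. One may therefore suspect that other games would give other logics with interpolation, with other virtues. Shelah asked for one with an upward L\"owenheim--Skolem--Tarski Theorem \cite[Question 1.7]{Sh}. He also asked for a logic with interpolation between $\LL_{\nu^+\omega}$ and $\LL_{\nu^+\nu}$, where $\nu$ is a singular strong limit of countable cofinality \cite[Problem 1.4]{Sh}. D\v zamonja and V\"a\"an\"anen \cite{DV} obtained a partial solution of this problem, in which ordinary structures are replaced by chain models. V\"a\"an\"anen and Veli\v ckovi\'c asked whether the interval of Malitz contains a logic with interpolation for every regular $\kappa$ \cite[Section 7, Problem 2]{VV}. Behind these questions lies a more general one, recalled in \cite{KVV}: can interpolation replace compactness in a Lindstr\"om Theorem?

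We prove the following.
\begin{itemize}
\item Let $\kappa=\beth_\kappa$. \emph{A logic between $\LL_{\kappa\omega}$ and $\LL_{\kappa\kappa}$ has interpolation if and only if it is equivalent to $\LL^1_\kappa$} (Theorem \ref{main}). In particular, Shelah's Question 1.7 has a negative answer (Corollary \ref{upward}).
\item The upper bound $\LL_{\kappa\kappa}$ can be replaced by two model-theoretic assumptions: that the logic has infinitary Skolem functions, and that it does not define the class of well orders. If $0^\#$ does not exist, the second assumption is redundant. Then \emph{interpolation and Skolem functions alone characterize $\LL^1_\kappa$ among the logics above $\LL_{\kappa\omega}$} (Theorem \ref{nosharp}).
\item Shelah's Problem 1.4 has a positive solution on ordinary structures (Theorem \ref{exist}). Together with uniqueness, this identifies $\LL^1_\kappa$ with the chain-independent part of $\LL_{\kappa\kappa}$.
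\item If $\cf(\lambda)>\omega$ and $k<\omega$, no logic between $\LL_{\lambda^+\omega}$ and $\LL_{\infty\lambda^{+k}}$ has interpolation (Theorem \ref{none}). So the question of V\"a\"an\"anen and Veli\v ckovi\'c has a negative answer in ZFC. Under GCH we determine exactly the regular cardinals for which the answer is positive (Corollary \ref{gch}).
\end{itemize}

The idea behind uniqueness is to apply interpolation to classes of directed orders. Having a cofinal chain is a projective property, so we can ask for an interpolant that holds in orders with such a chain. But every sufficiently directed order has a Skolem hull with a cofinal chain. The interpolant must therefore also hold in orders such as $([X]^{\le\lambda},\subseteq)$, however large $X$ is. Used once, this shows that a logic going beyond $\LL^1_\kappa$ would define well order. Used a second time, it shows that the logic expresses countable covering. Thus countable covers are forced by interpolation.

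\subsection*{Organization of the paper and notation}

Section \ref{prelim} fixes the framework. Section \ref{unique} proves the characterizations of $\LL^1_\kappa$. Section \ref{singular} constructs the logics at singular cardinals, and Section \ref{gaps} contains the non-existence theorem. Our references for abstract model theory and for infinitary logic are \cite{BF} and \cite{Di}.

Signatures are relational, with finite arities, and structures are nonempty. We use the same letter for a structure and its universe. The substructure of $M$ on a set $X$ is $M|X$, and the reduct of $M$ to $\tau$ is $M\rest\tau$. As in \cite{Sh,KVV}, for a limit cardinal $\kappa$ we put
\[
\LL_{\kappa\omega}:=\bigcup_{\lambda<\kappa}\LL_{\lambda^+\omega},\qquad
\LL_{\kappa\kappa}:=\bigcup_{\lambda<\kappa}\LL_{\lambda^+\lambda^+}.
\]
We write $M\elem_\theta N$ if $M$ is an $\LL_{\theta^+\theta^+}$-elementary substructure of $N$. The letters $\theta,\lambda,\mu,\nu,\kappa$ denote infinite cardinals unless we say otherwise, and $\lambda^{+k}$ is the $k$th successor of $\lambda$.

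A \emph{directed order} is a partial order in which any two elements have an upper bound. It is \emph{$\mu^+$-directed} if every subset of size $\le\mu$ has an upper bound.

\section{Logics with Skolem functions}\label{prelim}

In this section we state our assumptions on logics, define the Skolem property, and draw two first consequences of interpolation.

\subsection{Logics and projective classes}

\begin{de}\label{logic}
A \emph{logic} $\LL$ assigns sentences to signatures and has a satisfaction relation that respects isomorphisms, reducts and renamings, as in \cite[Chapter II]{BF}. We require that it extend first order logic and have the following closure properties.
\begin{enumerate}
\item[(L1)] It is closed under negation and finite conjunction.
\item[(L2)] For every sentence $\phi$ and unary predicate $U$, some sentence says that $U$ is nonempty and that the substructure on $U$ satisfies $\phi$.
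\item[(L3)] For every sentence $\phi$ and binary predicate $E$, some sentence says that for every $a$, the substructure on $\{b:E(b,a)\}$ satisfies $\phi$ if this set is nonempty.
\end{enumerate}
We write $\LL\le\LL'$ if every class definable in $\LL$ is definable in $\LL'$, and $\LL\equiv\LL'$ if the converse also holds.
\end{de}

All regular logics have these properties. Clause (L3) will be used as a hypothesis only in Section \ref{gaps}.

\begin{de}
Let $\KK$ be a class of $\tau$-structures.
\begin{enumerate}
\item $\KK$ is \emph{strictly projective} in $\LL$ if $\KK=\{N\rest\tau:N\models\phi\}$ for some $\LL$-sentence $\phi$ in a signature containing $\tau$.
\item $\KK$ is \emph{projective} in $\LL$ if
\[
\KK=\{(N|U^N)\rest\tau:N\models\phi\text{ and }U^N\ne\emptyset\}
\]
for some $\LL$-sentence $\phi$ in a signature containing $\tau$ and a new unary predicate $U$.
\end{enumerate}
We call $N$ a \emph{witness}. A sentence \emph{separates $\KK_0$ from $\KK_1$} if it is true in all members of $\KK_0$ and false in all members of $\KK_1$.
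\end{de}

To show that a class is projective, we will list the additional objects in a witness. Constants and functions are coded by their graphs, and an indexed family of sets or maps is coded by a relation with an extra argument. Renaming and (L2) allow us to say that one of the listed structures satisfies a given sentence.

By \emph{interpolation} we mean the one-sorted statement: if $\phi\in\LL(\tau)$, $\phi'\in\LL(\tau')$ and $\phi\models\phi'$, then $\phi\models\psi\models\phi'$ for some $\psi\in\LL(\tau\cap\tau')$. Equivalently, any two disjoint strictly projective classes are separated by a sentence.

We will not need the game that defines $\LL^1_\kappa$. The following is all that we use about this logic.

\begin{fact}[Shelah \cite{Sh}]\label{shelah}
If $\kappa=\beth_\kappa$, then $\LL^1_\kappa$ is a logic with interpolation, and $\LL_{\kappa\omega}\le\LL^1_\kappa\le\LL_{\kappa\kappa}$.
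\end{fact}

For tuples $\bar a,\bar b$ with a common index set of size $\le\lambda$, we write
\[
(M,\bar a)\equiv^\alpha_\lambda(N,\bar b)
\]
if they satisfy the same $\LL_{\infty\lambda^+}$-formulas of quantifier rank $\le\alpha$.

\begin{fact}[See \cite{Be,Di}]\label{karp}
Fix a signature $\tau$, a cardinal $\lambda$ and an ordinal $\alpha$.
\begin{enumerate}
\item If $(M,\bar a)\equiv^\alpha_\lambda(N,\bar b)$ and $\beta<\alpha$, then for every tuple $\bar c$ of length $\le\lambda$ from $M$ there is $\bar d$ from $N$ with $(M,\bar a\bar c)\equiv^\beta_\lambda(N,\bar b\bar d)$.
\item The relation $\equiv^\alpha_\lambda$ has only set many classes and is preserved by disjoint unions.
\item If $\kappa=\beth_\kappa$ and $|\tau|,\lambda,\alpha<\kappa$, then there is $\theta<\kappa$ such that every union of $\equiv^\alpha_\lambda$-classes, for tuples of any fixed length $\le\lambda$, is defined by an $\LL_{\theta^+\theta^+}$-formula.
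\end{enumerate}
\end{fact}

\subsection{The Skolem property}

From here to the end of Section \ref{unique}, $\kappa$ is a cardinal with $\kappa=\beth_\kappa$, and signatures have size $<\kappa$.

\begin{de}
A \emph{$\theta$-operation} on a set $M$ is a function
\[
F:[M]^{\le\theta}\to[M]^{\le2^\theta}.
\]
A set $X\subseteq M$ is \emph{$F$-closed} if it is nonempty and $F(u)\subseteq X$ for all $u\in[X]^{\le\theta}$.
\end{de}

\begin{rmk}\label{closure}
We will use the following observations freely.
\begin{enumerate}
\item The union of an increasing sequence of $F$-closed sets of length $\theta^+$ is $F$-closed.
\item If $\mu^\theta=\mu$, for instance if $\mu=2^\theta$, then every subset of size $\le\mu$ lies in an $F$-closed set of size $\le\mu$. One closes off in $\theta^+$ steps.
\item Two $\theta$-operations can be merged into one by taking unions of values.
\end{enumerate}
\end{rmk}

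\begin{de}[Skolem property]
A sentence $\phi$ \emph{reflects at $\theta$} if every structure $M$ in its signature carries a $\theta$-operation $F$ such that for all $F$-closed $X$,
\[
M|X\models\phi\iff M\models\phi.
\]
We then say that $F$ \emph{reflects} $\phi$. A logic has the \emph{Skolem property below $\kappa$} if each of its sentences reflects at some $\theta<\kappa$.
\end{de}

A sentence that reflects at $\theta$ also reflects at all larger cardinals. The definition is an uncountable relative of reflection to almost all countable substructures, studied by Kueker \cite{Ku}.

\begin{ex}\label{elementary}
Call a $\theta$-operation on $M$ \emph{elementary} if $M|X\elem_\theta M$ for all closed $X$. If the signature has size $\le\theta$, every structure has an elementary $\theta$-operation. Indeed, there are $2^\theta$ formulas $\exists\bar y\,\chi(\bar x,\bar y)$ in $\LL_{\theta^+\theta^+}$, and at most $2^\theta$ ways to assign $\bar x$ in a given set $u$ of size $\le\theta$. Let $F(u)$ contain witnesses for all the true instances, and apply the Tarski--Vaught test. Hence every logic $\LL\le\LL_{\kappa\kappa}$ has the Skolem property below $\kappa$.
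\end{ex}

\subsection{Two consequences of interpolation}

The first lemma lets us use witnesses with new elements.

\begin{lem}\label{sorts}
Suppose that $\LL\ge\LL_{\kappa\omega}$ has interpolation and the Skolem property below $\kappa$. Then any two disjoint projective classes are separated by a sentence of $\LL$.
\end{lem}

\begin{proof}
Let $\KK_0,\KK_1$ be disjoint projective classes of $\tau$-structures. For a $\tau$-structure $M$ and a set $Z$ disjoint from it, let $M\oplus Z$ be the structure with universe $M\cup Z$ that has the relations of $M$ and interprets $U$ as $M$. Let $\KK_i'$ consist of those $M\oplus Z$ for which $M\in\KK_i$ has a witness with universe contained in $M\cup Z$. The classes $\KK'_0,\KK'_1$ are disjoint and strictly projective. Let $\psi$ separate $\KK'_0$ from $\KK'_1$. Choose $\theta<\kappa$ such that $|\tau|\le\theta$ and $\psi$ reflects at $\theta$, and put $\lambda:=2^\theta$.

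If $|Z|,|Z'|\ge\lambda$, then $M\oplus Z$ and $M\oplus Z'$ agree on $\psi$. To see this, assume that $Z\cap Z'=\emptyset$, and take operations reflecting $\psi$ on the two structures. Closing off under both gives a nonempty $A\subseteq M$ and sets $Y\subseteq Z$, $Y'\subseteq Z'$ of size $\lambda$ such that $A\cup Y$ is closed in the first structure and $A\cup Y'$ in the second. These two substructures are isomorphic.

Let $\mathcal S$ be the class of those $M$ such that $M\oplus Z\models\psi$ when $|Z|\ge\lambda$. Taking $Z$ large enough, we see that $\mathcal S$ contains $\KK_0$ and is disjoint from $\KK_1$.

The members of $\mathcal S$ of size $\le\lambda$ form a strictly projective class: enumerate the universe by $\lambda$ constants, and take the disjunction of the at most $2^\lambda$ possible diagrams. So do the members of size $\ge\lambda$. Here a witness consists of $\lambda$ distinct constants, a model $M'\oplus Z$ of $\psi$ with the same universe as $M$, an isomorphism $M\to M'$, and an injection $M\to Z$. Thus $\mathcal S$ is strictly projective. The same argument with $\neg\psi$ applies to its complement, so $\mathcal S$ is definable by interpolation.
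\end{proof}

The second lemma is essentially the argument of Malitz \cite{Mal}. It does not involve $\kappa$.

\begin{lem}\label{malitz}
Suppose that $\LL\le\LL_{\infty\infty}$ has interpolation. Then a class of well orders definable in $\LL$ realizes only set many order types.
\end{lem}

\begin{proof}
Let $\mathcal W$ be such a class. Consider disjoint unions $A\sqcup B$ with $A,B\in\mathcal W$ and a predicate for $A$. Those with $A\cong B$ form a strictly projective class, and so do those in which $A$ is isomorphic to a proper initial segment of $B$. The two classes are disjoint. A sentence separating them is invariant under some $\equiv^\alpha_\lambda$. If $\mathcal W$ had a proper class of order types, it would contain ordinals $\beta<\gamma$ with $\beta\equiv^\alpha_\lambda\gamma$. Then $\beta\sqcup\gamma\equiv^\alpha_\lambda\gamma\sqcup\gamma$ by Fact \ref{karp}(2), a contradiction.
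\end{proof}

\section{Characterization of Shelah's logic}\label{unique}

We will determine the classes definable in a logic $\LL$ under the following hypothesis.
\begin{enumerate}
\item[(H)] $\LL\ge\LL_{\kappa\omega}$ has interpolation and the Skolem property below $\kappa$, and the class of all well orders is not definable in $\LL$.
\end{enumerate}
The answer will not depend on $\LL$, and this gives uniqueness.

\subsection{Continuous classes}

\begin{de}
A class $\KK$ of $\tau$-structures is \emph{continuous at $\theta$} if $|\tau|\le\theta$, the class $\KK$ is definable in $\LL_{\theta^+\theta^+}$, and for every chain $M_0\elem_\theta M_1\elem_\theta\cdots$ of length $\omega$,
\[
M_0\in\KK\iff\bigcup_{n<\omega}M_n\in\KK.
\]
It is \emph{continuous} if it is continuous at some $\theta<\kappa$.
\end{de}

Preservation under such unions is familiar from the Union Lemmas for $\LL^1_\kappa$ and for Cartagena logic \cite{Sh,KVV}. We will derive it from interpolation.

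\begin{ex}\label{coverex}
Let $\mathcal C$ be the class of structures $(M,E)$ in which every element has at most $\aleph_1$ predecessors under $E$, and every subset of size $\le\aleph_1$ is covered by the predecessors of countably many elements. This is an instance of the covering property of \cite{Sh,KVV}. It is definable in $\LL_{\omega_2\omega_2}$, and it is continuous at $\aleph_1$.

Indeed, let $M$ be the union of an $\elem_{\aleph_1}$-chain $(M_n)_n$. If $M_0\in\mathcal C$, then every $M_n$ is in $\mathcal C$ and no element gains predecessors along the chain. We cover a set $X\subseteq M$ by covering each $X\cap M_n$, so $M\in\mathcal C$. Conversely, let $M\in\mathcal C$ and $X\in[M_0]^{\le\aleph_1}$. By elementarity, each element used to cover $X$ in $M$ can be replaced by an element of $M_0$ with the same predecessors in $X$. So $M_0\in\mathcal C$.
\end{ex}

\subsection{Definable classes are continuous}

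The next lemma is the main step of the paper. As in Lindstr\"om's proof \cite{Li}, a back-and-forth system with an ill-founded clock produces an isomorphism. Here the system also has to exhaust two uncountable structures, and it will do so when a certain directed order has countable cofinality.

\begin{de}
A \emph{$(\lambda,\alpha)$-defect} of a sentence $\phi$ consists of a structure $M$ and a chain of structures $N_0\subseteq N_1\subseteq\cdots$, with union $N$, such that:
\begin{enumerate}
\item $M\models\phi$ and $N\models\neg\phi$,
\item $M\equiv^\alpha_\lambda N_0$,
\item $(N_n,\bar b)\equiv^\alpha_\lambda(N_{n+1},\bar b)$ for all $n$ and all $\bar b$ from $N_n$ of length $\le\lambda$.
\end{enumerate}
\end{de}

\begin{lem}\label{defect}
Assume \textup{(H)}. For every $\LL$-sentence $\phi$ there are $\lambda,\alpha<\kappa$ such that $\phi$ has no $(\lambda,\alpha)$-defect.
\end{lem}

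\begin{proof}
Suppose that $\phi\in\LL(\tau)$ has a $(\lambda,\alpha)$-defect for all $\lambda,\alpha<\kappa$. We will define the class of well orders in $\LL$.

Consider pairs $(D,W)$, where $D$ is a directed order and $W$ is a linear order. We regard such a pair as a disjoint union with a predicate for $D$. Let $\KK_0$ be the class of pairs for which there exist:
\begin{enumerate}
\item[(a)] a cofinal linearly ordered subset $C\subseteq D$,
\item[(b)] $\tau$-structures $A\models\phi$ and $B\models\neg\phi$,
\item[(c)] increasing families of sets $(A^c)_{c\in C}$, $(B^c)_{c\in C}$ and $(B_n)_{n<\omega}$, with unions $A$, $B$ and $B$, respectively,
\item[(d)] sets $S_{n,w}$ of partial isomorphisms from $A$ to $B$, for $n<\omega$ and $w\in W$, such that each $S_{0,w}$ is nonempty, and whenever $f\in S_{n,w}$, $v<w$ and $c\in C$, some $g\in S_{n+1,v}$ satisfies
\[
f\subseteq g,\qquad A^c\subseteq\dom(g),\qquad B^c\cap B_n\subseteq\ran(g).
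\]
\end{enumerate}
This class is projective. A witness has new elements for $A$, for $B$, and for indices of the partial isomorphisms, and all conditions other than (b) can be written in $\LL_{\kappa\omega}$.

Let $\KK_1$ be the class of pairs in which $D$ has a countable subset without an upper bound and $W$ has an infinite descending sequence. This class is projective as well.

\begin{claim*}[\textbf{A}]
The classes $\KK_0$ and $\KK_1$ are disjoint.
\end{claim*}

Suppose that $(D,W)$ is in both. Choose $c_0\le c_1\le\cdots$ in $C$ with no upper bound, and $w_0>w_1>\cdots$ in $W$. Since $C$ is linearly ordered, the $c_n$ are cofinal in $C$. By (d) there are $f_0\subseteq f_1\subseteq\cdots$ with $f_n\in S_{n,w_n}$ and
\[
A^{c_n}\subseteq\dom(f_{n+1}),\qquad B^{c_n}\cap B_n\subseteq\ran(f_{n+1}).
\]
By (c), their union is an isomorphism from $A$ onto $B$. This contradicts (b) and proves the claim.

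\medskip

By Lemma \ref{sorts}, some $\LL$-sentence $\psi$ separates $\KK_0$ from $\KK_1$. Fix $\theta<\kappa$ at which both $\phi$ and $\psi$ reflect, and put $\lambda:=2^\theta$.

\begin{claim*}[\textbf{B}]
If $D$ is $\lambda^+$-directed with no greatest element and $W$ is a well order, then $(D,W)\models\psi$.
\end{claim*}

Take a $\theta$-operation on $(D,W)$ that reflects $\psi$. Build an increasing sequence $(X_\xi)_{\xi<\theta^+}$ of closed sets of size $\le\lambda$, meeting both $D$ and $W$, such that $X_{\xi+1}$ contains a strict upper bound $c_\xi$ of $X_\xi\cap D$. Let $(D^*,W^*)$ be the substructure on their union. It is closed and has size $\le\lambda$, and
\[
C:=\{c_\xi:\xi<\theta^+\}
\]
is a cofinal chain in $D^*$ of order type $\theta^+$. It is enough to show that $(D^*,W^*)\in\KK_0$.

Identify $W^*$ with an ordinal $\gamma<\lambda^+$, and take a $(\lambda,2\cdot\gamma)$-defect $M$, $(N_n)_n$, $N$ of $\phi$. For $n<\omega$ and $w<\gamma$, let $T_{n,w}$ be the set of maps $\bar a\mapsto\bar b$ of size $\le\lambda$ such that
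\[
(M,\bar a)\equiv^{2\cdot w}_\lambda(N_n,\bar b).
\]
By the definition of a defect, $\emptyset\in T_{0,w}$ and $T_{n,w}\subseteq T_{n+1,w}$. If $v<w$, then $2\cdot v+1<2\cdot w$. So two applications of Fact \ref{karp}(1) give:
\begin{enumerate}
\item[$(*)$] If $f\in T_{n,w}$, $v<w$, $X\in[M]^{\le\lambda}$ and $Y\in[N_n]^{\le\lambda}$, then $f$ extends to some $g\in T_{n+1,v}$ with $X\subseteq\dom(g)$ and $Y\subseteq\ran(g)$.
\end{enumerate}

Fix $\theta$-operations on $M$ and $N$ that reflect $\phi$. By recursion on $\xi<\theta^+$ choose sets $S^\xi_{n,w}\subseteq T_{n,w}$ and closed sets $A^\xi\subseteq M$ and $B^\xi\subseteq N$, all of size $\le\lambda$ and increasing with $\xi$, such that:
\begin{itemize}
\item $\emptyset\in S^0_{0,w}$ for all $w<\gamma$;
\item every $f\in S^\xi_{n,w}$ has domain in $A^\xi$ and range in $B^\xi$;
\item if $f\in S^\xi_{n,w}$ and $v<w$, then some $g\in S^{\xi+1}_{n+1,v}$ extends $f$ and satisfies $A^\xi\subseteq\dom(g)$ and $B^\xi\cap N_n\subseteq\ran(g)$.
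\end{itemize}
At each stage we first choose the sets $S^\xi_{n,w}$, using $(*)$ at successors and unions at limits, and then choose $A^\xi$ and $B^\xi$. The bounds on size are kept because $|\gamma|,\theta^+\le\lambda=\lambda^\theta$.

Let $A$ and $B$ be the substructures on $\bigcup_\xi A^\xi$ and $\bigcup_\xi B^\xi$. These sets are closed, so $A\models\phi$ and $B\models\neg\phi$. Put
\[
A^{c_\xi}:=A^\xi,\quad B^{c_\xi}:=B^\xi,\quad B_n:=B\cap N_n,\quad S_{n,w}:=\bigcup_\xi S^\xi_{n,w}.
\]
Conditions (a)--(c) hold. To verify (d) for $f$ and $c_\xi$, apply the third requirement at a stage $\eta\ge\xi$ with $f\in S^\eta_{n,w}$. This proves the claim.

\begin{claim*}[\textbf{C}]
A linear order $W$ is a well order if and only if there are a directed order $D$ and a map $h:W\to D$ such that $(D,W)\models\psi$ and, for every $d\in D$, the suborder $\{w\in W:h(w)\le d\}$ embeds into $(\lambda^+,<)$.
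\end{claim*}

If $W$ is a well order, let $D$ be $[W\sqcup\lambda^+]^{\le\lambda}$ ordered by inclusion, and let $h(w):=\{w\}$. Then $(D,W)\models\psi$ by Claim B, and the suborders in question are well orders of size $\le\lambda$.

Conversely, suppose that $D$ and $h$ are given and that $w_0>w_1>\cdots$ in $W$. The set $\{h(w_n):n<\omega\}$ has no upper bound, by the embedding condition. So $(D,W)\in\KK_1$, which contradicts $(D,W)\models\psi$. This proves the claim.

\medskip

Since $\lambda^+<\kappa$, the order $(\lambda^+,<)$ is characterized up to isomorphism in $\LL_{\kappa\omega}$. Claim C therefore shows that the class of well orders is projective in $\LL$. Its complement is projective in first order logic. By Lemma \ref{sorts} it is definable in $\LL$, contrary to (H).
\end{proof}

\begin{prop}\label{upper}
Assume \textup{(H)}. Every class definable in $\LL$ is continuous.
\end{prop}

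\begin{proof}
Let $\phi\in\LL(\tau)$. A defect remains a defect when $\lambda$ and $\alpha$ are decreased. So by Lemma \ref{defect} there are $\lambda,\alpha<\kappa$ such that neither $\phi$ nor $\neg\phi$ has a $(\lambda,\alpha)$-defect. Take $\theta\ge|\tau|+\lambda$ as in Fact \ref{karp}(3).

Considering constant chains, we see that $\Mod(\phi)$ is closed under $\equiv^\alpha_\lambda$. Hence it is definable in $\LL_{\theta^+\theta^+}$. By the choice of $\theta$, every $\elem_\theta$-chain $(N_n)_n$ satisfies clause (3) in the definition of a defect. Taking $M:=N_0$, we conclude that $N_0$ and $\bigcup_nN_n$ agree on $\phi$.
\end{proof}

\subsection{Continuous classes are definable}

A second use of interpolation shows that $\LL$ can express countable covering.

\begin{lem}\label{cover}
Assume \textup{(H)}. For every $\lambda<\kappa$ there are an $\LL$-sentence $\psi$ and a cardinal $\mu<\kappa$ such that:
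\begin{enumerate}
\item every $\mu^+$-directed order satisfies $\psi$;
\item in a directed order satisfying $\psi$, every subset of size $\le\lambda$ is a union of countably many sets with upper bounds.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\KK_0$ be the class of directed orders with a countable cofinal subset. Let $\KK_1$ be the class of directed orders with a subset $\{d_i:i<\lambda\}$ that is not a union of countably many sets with upper bounds. These classes are disjoint, and $\KK_0$ is projective. So is $\KK_1$, since the condition on the $d_i$ is expressed by the $\LL_{\kappa\omega}$-sentence
\[
\bigvee_I\ \forall y\ \bigvee_{u\in I}\ \bigwedge_{i\in\lambda\setminus u}\neg(d_i\le y),
\]
where $I$ ranges over the proper $\sigma$-ideals on $\lambda$. Let $\psi$ separate $\KK_0$ from $\KK_1$. Then (2) holds.

By Proposition \ref{upper}, $\Mod(\psi)$ is continuous at some $\theta<\kappa$. Put $\mu:=2^\theta$, and let $D$ be $\mu^+$-directed. Choose an increasing sequence of substructures $D_n\elem_\theta D$ of size $\le\mu$ such that $D_{n+1}$ contains an upper bound of $D_n$. This is an $\elem_\theta$-chain whose union belongs to $\KK_0$. So $\psi$ holds in the union, hence in $D_0$, and hence in $D$.
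\end{proof}

With covering available, the remaining step is a variant of Shelah's minimality theorem \cite{Sh}. We give a direct proof.

\begin{prop}\label{lower}
Assume \textup{(H)}. Every continuous class is definable in $\LL$.
\end{prop}

\begin{proof}
The complement of a continuous class is continuous. By Lemma \ref{sorts}, it is therefore enough to show that continuous classes are projective.

Let $\KK$ be continuous at $\theta$. Take $\psi$ and $\mu$ from Lemma \ref{cover} for $\lambda:=2^\theta$. Increasing $\mu$, we may assume that $\mu^\theta=\mu$. Let $\KK^*$ be the class of structures $M$ for which there are a directed order $D\models\psi$ and a family $(M_d,F_d)_{d\in D}$ such that:
\begin{enumerate}
\item[(a)] $M_d$ is a substructure of $M$ of size $\le\mu$ that belongs to $\KK$, and $F_d$ is an elementary $\theta$-operation on $M_d$;
\item[(b)] if $d\le e$, then $M_d\subseteq M_e$ and $F_e$ extends $F_d$;
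\item[(c)] $M=\bigcup_{d\in D}M_d$.
\end{enumerate}

\emph{The class $\KK^*$ is projective.} A \emph{code} is a triple consisting of an equivalence relation $\sim$ on $\mu$, a member of $\KK$ with universe $\mu/{\sim}$, and an elementary $\theta$-operation on that structure. There are at most $2^\mu<\kappa$ codes. In a witness we put the order $D$, a partition of $D$ into predicates indexed by the codes, and functions $p_i:D\to M$ for $i<\mu$. We require that for each $d$, the rule $i/{\sim}\mapsto p_i(d)$ define an embedding into $M$ of the structure in the code of $d$. Its image is $M_d$, and the operation in the code is carried to $F_d$. This expresses (a). Whether (b) holds for $d\le e$ depends only on the two codes and on the set
\[
\{(i,j)\in\mu\times\mu:p_i(d)=p_j(e)\},
\]
so (b) is expressed by listing at most $2^\mu$ possibilities. Condition (c) says that every element of $M$ is a value of some $p_i$. Apart from $D\models\psi$, all these requirements are in $\LL_{\kappa\omega}$.

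\emph{We have $\KK\subseteq\KK^*$.} Given $M\in\KK$, take an elementary $\theta$-operation $F$ on $M$. The $F$-closed sets of size $\le\mu$ form a $\mu^+$-directed order $D$ under inclusion, so $D\models\psi$. Let $M_d:=M|d$, and let $F_d$ be the restriction of $F$ to $[d]^{\le\theta}$. Since $M_d\elem_\theta M$, we have $M_d\in\KK$. Every $F_d$-closed substructure is $\elem_\theta M$ and hence $\elem_\theta M_d$, so $F_d$ is elementary.

\emph{We have $\KK^*\subseteq\KK$.} Let $M\in\KK^*$. Put $F(u):=F_d(u)$ if $u\subseteq M_d$ for some $d$, and $F(u):=\emptyset$ otherwise. This is a well-defined $\theta$-operation by (b) and directedness. Choose an $F$-closed $A\elem_\theta M$ of size $\le\lambda$. For each $a\in A$ choose $d(a)$ with $a\in M_{d(a)}$, and apply Lemma \ref{cover}(2) to the set of these $d(a)$. We obtain $d_0\le d_1\le\cdots$ such that $A$ is the union of the substructures
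\[
A_n:=A\cap M_{d_n},
\]
and we may assume that $A_0$ is nonempty. The set $A_n$ is closed under both $F_{d_n}$ and $F_{d_{n+1}}$. Thus $A_n\elem_\theta M_{d_{n+1}}$ and $A_{n+1}\elem_\theta M_{d_{n+1}}$, which gives $A_n\elem_\theta A_{n+1}$. Also $A_0\elem_\theta M_{d_0}$, so $A_0\in\KK$. By continuity $A\in\KK$, and therefore $M\in\KK$.
\end{proof}

\subsection{Uniqueness Theorem}

\begin{thm}[Uniqueness]\label{main}
Let $\kappa=\beth_\kappa$, and let $\LL\ge\LL_{\kappa\omega}$ be a logic. The following are equivalent:
\begin{enumerate}
\item $\LL\equiv\LL^1_\kappa$.
\item $\LL$ has interpolation and $\LL\le\LL_{\kappa\kappa}$.
\item $\LL$ has interpolation and the Skolem property below $\kappa$, and does not define the class of well orders.
\item The classes definable in $\LL$ are exactly the continuous classes.
\end{enumerate}
\end{thm}

\begin{proof}
Fact \ref{shelah} gives (1)$\Rightarrow$(2). Example \ref{elementary} and Lemma \ref{malitz} give (2)$\Rightarrow$(3). Propositions \ref{upper} and \ref{lower} give (3)$\Rightarrow$(4). These implications show in particular that $\LL^1_\kappa$ satisfies (4), and so (4)$\Rightarrow$(1).
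\end{proof}

The failure of interpolation for Cartagena logic, proved in \cite{KVV}, is thus shared by every proper sublogic of $\LL^1_\kappa$ that contains $\LL_{\kappa\omega}$.

Theorem \ref{main} also reduces Question 1.7 of \cite{Sh} to the case of $\LL^1_\kappa$ itself, for which Shelah showed that the upward L\"owenheim--Skolem--Tarski Theorem fails. Here is an explicit form of the failure.

\begin{cor}\label{upward}
Every logic with interpolation between $\LL_{\kappa\omega}$ and $\LL_{\kappa\kappa}$ has a sentence with arbitrarily large models, but with no model of any cardinality $\mu>\aleph_1$ of cofinality $\omega_1$.
\end{cor}

\begin{proof}
By Theorem \ref{main}, the logic defines the class $\mathcal C$ of Example \ref{coverex}. If $\mu^{\aleph_1}=\mu$, a bijection from $\mu$ onto $[\mu]^{\le\aleph_1}$ gives a member of $\mathcal C$ of size $\mu$.

Suppose that $M\in\mathcal C$ has size $\mu>\aleph_1$ with $\cf(\mu)=\omega_1$. Write $M$ as an increasing union of sets $X_\xi$, $\xi<\omega_1$, of size $<\mu$. Choose $a_\xi\in M$ that is not a predecessor of any element of $X_\xi$. Any countable subset of $M$ lies in a single $X_\xi$, so its predecessors do not cover $\{a_\xi:\xi<\omega_1\}$. This is a contradiction.
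\end{proof}

\subsection{Removing the assumption on well order}

Undefinability of well order is a weak form of compactness, and it still occurs in clause (3) of Theorem \ref{main}. In the absence of $0^\#$ it follows from the other assumptions. We use the following consequence of Jensen's Covering Theorem: if $0^\#$ does not exist, then $(\lambda^+)^L=\lambda^+$ for every singular cardinal $\lambda$ (see \cite[Chapter 18]{Je}).

\begin{thm}\label{nosharp}
Assume that $0^\#$ does not exist, and let $\kappa=\beth_\kappa$. Up to equivalence, $\LL^1_\kappa$ is the only logic above $\LL_{\kappa\omega}$ that has interpolation and the Skolem property below $\kappa$.
\end{thm}

\begin{proof}
Let $\LL$ be such a logic. By Theorem \ref{main}, it is enough to derive a contradiction from the assumption that $\LL$ defines the class of well orders.

For ordinals $\gamma<\delta$, let $b_{\gamma\delta}$ be the $<_L$-least constructible bijection from $\gamma$ onto $\delta$, if there is one. Let $\KK_0$ consist of the isomorphic copies of the structures $(\delta,<,\gamma,i,j)$ such that $i,j<\gamma<\delta$, the map $b_{\gamma\delta}$ exists, and
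\[
b_{\gamma\delta}(i)<b_{\gamma\delta}(j).
\]
Define $\KK_1$ in the same way with $b_{\gamma\delta}(i)\ge b_{\gamma\delta}(j)$. The two classes are disjoint.

They are also projective in $\LL$. A witness is a well-founded model of $\mathrm{ZFC}^-+{V=L}$, together with an isomorphism from the given order onto an ordinal of the model, for which the model satisfies the stated condition. Well-foundedness is expressed by a rank function into a well order. The witness is correct because such a model is isomorphic to a level of $L$ and computes $<_L$ correctly.

By Lemma \ref{sorts}, some sentence $\psi$ separates $\KK_0$ from $\KK_1$. Let $\psi$ reflect at $\theta$, and let $\lambda$ be a singular strong limit cardinal of cofinality $\theta^+$. Then $\lambda^\theta=\lambda$. As $(\lambda^+)^L=\lambda^+$, the map $b_{\lambda\delta}$ exists whenever $\lambda<\delta<\lambda^+$.

For $i,j<\lambda$, take a $\theta$-operation $F_{ij}$ that reflects $\psi$ on $(\lambda^+,<,\lambda,i,j)$. For every $\beta<\lambda^+$, the union of all the sets $F_{ij}(u)$ with $u\in[\beta]^{\le\theta}$ has size $\le\lambda$. Closing off in $\theta^+$ steps, we find ordinals $\lambda<\delta<\delta'<\lambda^+$ that are closed under every $F_{ij}$. For all $i,j<\lambda$ we then have
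\[
b_{\lambda\delta}(i)<b_{\lambda\delta}(j)\iff(\lambda^+,<,\lambda,i,j)\models\psi\iff b_{\lambda\delta'}(i)<b_{\lambda\delta'}(j).
\]
So $\delta$ and $\delta'$ are order isomorphic, which is impossible.
\end{proof}

\section{Interpolation at singular cardinals}\label{singular}

Throughout this section $\nu$ is an uncountable strong limit cardinal of cofinality $\omega$. The logic $\LL_{\nu^+\nu}$ has disjunctions of size $\le\nu$ and quantifier blocks of size $<\nu$, and its formulas have fewer than $\nu$ free variables. We take $\neg$, $\bigvee$ and $\exists$ as primitive. A sentence mentions at most $\nu$ symbols, so we may work with signatures of size $\le\nu$.

We first prove a separation theorem for chain models, and then remove the dependence on the chain.

\subsection{Chain-independent sentences}

Chain models are due to Karp \cite{Ka}. We use the variant called weak chain models in \cite{DV}.

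\begin{de}
A \emph{chain model} $\bM$ is a structure $M$ together with an increasing sequence of sets $(M_n)_{n<\omega}$ whose union is $M$. A set or a tuple is \emph{bounded} if it is contained in some $M_n$. For bounded $\bar a$, the relation $\bM\models^c\phi(\bar a)$ is defined like ordinary satisfaction, except that quantifiers range over bounded tuples only.

Substructures carry the induced chain. An \emph{isomorphism} of chain models is an isomorphism of structures that preserves boundedness in both directions.
\end{de}

\begin{de}
An $\LL_{\nu^+\nu}$-formula with finitely many free variables is \emph{chain-independent} if its truth value under $\models^c$ depends only on the structure and the assignment, and not on the chain. We write $\Lind_\nu$ for the collection of chain-independent sentences, with their ordinary semantics.
\end{de}

The chain-independent fragment was singled out by D\v zamonja and V\"a\"an\"anen \cite{DV}.

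\begin{lem}\label{indlogic}
$\Lind_\nu$ is a logic, and $\LL_{\nu^+\omega}\le\Lind_\nu\le\LL_{\nu^+\nu}$.
\end{lem}

\begin{proof}
For the constant chain, $\models^c$ is ordinary satisfaction. So a chain-independent formula has its ordinary meaning under every chain. Atomic formulas are chain-independent. The property is preserved by negation, by disjunctions of size $\le\nu$ with finitely many free variables in all, and by quantification over one variable, since finite tuples are always bounded. It is preserved by substituting chain-independent formulas for relation symbols. Finally, a sentence relativized to a set holds in $\bM$ exactly when it holds in the substructure on that set with the induced chain. So the property is preserved by relativization to a set defined, possibly with parameters, by a chain-independent formula.
\end{proof}

\subsection{Separation for chain models}

A class $\bK$ of chain models of signature $\tau$ is \emph{chain projective} if there is an $\LL_{\nu^+\nu}$-sentence $\phi$, in a signature containing $\tau\cup\{U\}$, such that $\bK$ consists of the isomorphic copies of the chain models
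\[
(\bN|U^N)\rest\tau,\qquad\text{where }\bN\models^c\phi\text{ and }U^N\neq\emptyset.
\]

The next proposition is a form of the interpolation theorem for chain logic, due to Cunningham \cite{Cu}. We need a version that allows new elements and arbitrary chains, so we include a proof. It follows the pattern of Lusin's separation theorem.

\begin{prop}\label{chainsep}
Let $\bK_0,\bK_1$ be chain projective classes of signature $\tau$. Either some $\tau$-sentence of $\LL_{\nu^+\nu}$ separates $\bK_0$ from $\bK_1$ under $\models^c$, or the two classes have a common member of size $\le\nu$.
\end{prop}

\begin{proof}
Let $\bK_i$ be given by the sentence $\phi_i$ of signature $\tau_i$, and assume that no sentence separates the two classes. Fix infinite cardinals $\nu_n$ with supremum $\nu$ and $2^{\nu_n}\le\nu_{n+1}$.

\medskip\noindent\textbf{Formulas and their values.}
Let $\Phi_i$ consist of the subformulas of $\phi_i$, the formula $x_0=x_1$, and the formulas $R(x_0,\dots,x_{k-1})$ for $R\in\tau_i$. Write $\Phi_i$ as an increasing union of sets $\Phi_{i,n}$ of size $\le\nu_n$, in such a way that each formula in $\Phi_{i,n}$ has at most $\nu_n$ free variables and, if it is of the form $\exists\bar y\,\chi'$, has $|\bar y|\le\nu_n$.

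Let $\bN$ be a chain model of signature $\tau_i$, let $\chi\in\Phi_i$, and let $s:\FV(\chi)\to N$ be a bounded assignment. The \emph{value} of $(\chi,s)$ is $\infty$ if $\chi$ is false under $s$. If $\chi$ is true under $s$, the value is:
\begin{itemize}
\item the least $m$ such that $\Phi_{i,m}$ contains a true disjunct, if $\chi$ is a disjunction;
\item the least $m$ such that $N_m$ contains a witnessing tuple, if $\chi$ is existential;
\item $0$ in all other cases.
\end{itemize}

\medskip\noindent\textbf{States.}
Take pairwise disjoint sets $B^0_n,B^1_n,B^2_n$ of size $\nu_{n+1}$, for $n<\omega$, and put
\[
J_n:=\bigcup_{m<n}(B^0_m\cup B^1_m),\qquad I_n:=J_n\cup\bigcup_{m<n}B^2_m.
\]
Then $|I_n|\le\nu_n$. An \emph{$(i,n)$-state} is a pair $(\bN,a)$ such that $\bN\models^c\phi_i$, the set $U^N$ is nonempty, and $a:I_n\to N$ is a bounded tuple with $a[J_n]\subseteq U^N$.

The \emph{description} of this state is the function that assigns to each pair $(\chi,s)$, where $\chi\in\Phi_{i,n}$ and $s:\FV(\chi)\to I_n$, the value of $(\chi,a\circ s)$. There are at most $2^{\nu_n}\le\nu_{n+1}$ such pairs. Hence there are fewer than $\nu$ descriptions of $(i,n)$-states.

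An $(i,n+1)$-state $(\bN,a')$ is a \emph{successor} of $(\bN,a)$ if $a\subseteq a'$ and:
\begin{enumerate}
\item[(S1)] if $\chi\in\Phi_{i,n}$ is existential, $s:\FV(\chi)\to I_n$, and $(\chi,a\circ s)$ has value $\le n$, then $\ran(a')$ contains a witnessing tuple for it;
\item[(S2)] $U^N\cap\ran(a)\subseteq a'[J_{n+1}]$.
\end{enumerate}

The \emph{trace} of an $(i,n)$-state $(\bN,a)$ is the chain model $(\bN|U^N)\rest\tau$ with the assignment $x_j\mapsto a(j)$, $j\in J_n$. Let $P_i$ be a class of $(i,n)$-states, for $i=0,1$. We call $(P_0,P_1)$ \emph{inseparable} if no $\tau$-formula of $\LL_{\nu^+\nu}$ with free variables among $(x_j)_{j\in J_n}$ is true in all traces from $P_0$ and false in all traces from $P_1$. Both classes of an inseparable pair are nonempty.

\begin{claim*}[\textbf{A}]
If $(P_0,P_1)$ is inseparable, there are descriptions $t_0,t_1$ such that $(P_0^{t_0},P_1^{t_1})$ is inseparable, where $P^t$ is the class of members of $P$ with description $t$.
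\end{claim*}

Otherwise, take a separating formula $\psi_{t_0t_1}$ for each pair of descriptions. Then $\bigvee_{t_0}\bigwedge_{t_1}\psi_{t_0t_1}$ separates $P_0$ from $P_1$.

\begin{claim*}[\textbf{B}]
If $(P_0,P_1)$ is inseparable, then so is $(P'_0,P'_1)$, where $P_i'$ is the class of successors of members of $P_i$.
\end{claim*}

Given an $(i,n)$-state $(\bN,a)$, choose a bounded tuple $b:B^i_n\to U^N$ whose range contains $U^N\cap\ran(a)$. For every bounded $c:B^{1-i}_n\to U^N$, the tuple $a\cup b\cup c$ extends to a successor. Indeed, (S1) asks for at most $\nu_{n+1}$ elements, all of which can be found in $N_n$, and we list them on $B^2_n$. It follows that if $\psi$ separates $P_0'$ from $P_1'$, then
\[
\exists(x_j)_{j\in B^0_n}\ \forall(x_j)_{j\in B^1_n}\ \psi
\]
separates $P_0$ from $P_1$. For $i=0$ the tuple $b$ witnesses the existential quantifier, and for $i=1$ it refutes the universal one. This proves the claim.

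\medskip\noindent\textbf{The limit models.}
By assumption, the classes of all $(0,0)$-states and of all $(1,0)$-states form an inseparable pair. Using the two claims, choose descriptions $t_{i,n}$ recursively so that every pair $(P_{0,n},P_{1,n})$ is inseparable. Here $P_{i,0}$ consists of the $(i,0)$-states with description $t_{i,0}$, and $P_{i,n+1}$ consists of the successors of members of $P_{i,n}$ that have description $t_{i,n+1}$.

Since these classes are nonempty, $t_{i,n}\subseteq t_{i,n+1}$. Put $t_i:=\bigcup_nt_{i,n}$, $I:=\bigcup_nI_n$ and $J:=\bigcup_nJ_n$. Say that $t_i$ \emph{accepts} $(\chi,s)$ if $t_i(\chi,s)\ne\infty$. Any finitely many values of $t_i$ are realized together in every state of $P_{i,n}$, for all large $n$.

Let $j\sim_ik$ if $t_i$ accepts the equality of $j$ and $k$. By the last observation, this is an equivalence relation on $I$, and acceptance of atomic formulas defines a $\tau_i$-structure on $I/{\sim_i}$. Let $\bN^i$ be this structure, with the chain formed by the images of the sets $I_n$.

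\begin{claim*}[\textbf{C}]
Let $\chi\in\Phi_i$, and let $s$ map $\FV(\chi)$ into some $I_n$. Then $\chi$ is true in $\bN^i$ under $s/{\sim_i}$ if and only if $t_i$ accepts $(\chi,s)$.
\end{claim*}

We use induction on $\chi$. The atomic case and negation follow by inspecting a state in $P_{i,n}$ for large $n$.

Let $\chi$ be a disjunction. If a disjunct is accepted, such a state shows that $\chi$ is accepted. If $t_i(\chi,s)=m<\omega$, take $n\ge m$ with $(\chi,s)\in\dom(t_{i,n})$. In a state of $P_{i,n}$, some disjunct from $\Phi_{i,m}$ is true, and so this disjunct is accepted.

Let $\chi$ be $\exists\bar y\,\chi'$. A bounded witness in $\bN^i$ is represented by a tuple from some $I_n$. By induction, $t_i$ accepts the corresponding instance of $\chi'$. Since the tuple of any state is bounded, a state at a large stage shows that $t_i$ accepts $(\chi,s)$. Conversely, let $t_i(\chi,s)=m<\omega$. Take $n\ge m$ with $(\chi,s)\in\dom(t_{i,n})$ and $\chi'\in\Phi_{i,n}$. By (S1), a state of $P_{i,n+1}$ has a witness indexed in $I_{n+1}$. Then $t_i$ accepts this instance of $\chi'$, and by induction we get a bounded witness in $\bN^i$. This proves the claim.

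\medskip

In particular, $\bN^i\models^c\phi_i$. Every element of $J$ represents an element of $U$ in $\bN^i$. By (S2), every element of $U$ represented in $I_n$ is also represented in $J_{n+1}$. Thus $U$ is the image of $J$, and a subset of $U$ is bounded exactly when it lies in the image of some $J_n$.

Finally, $t_0$ and $t_1$ accept the same atomic $\tau$-formulas, including equalities, at tuples from $J$. Otherwise such a formula or its negation would separate $P_{0,n}$ from $P_{1,n}$ for large $n$. Therefore $j/{\sim_0}\mapsto j/{\sim_1}$, for $j\in J$, is an isomorphism between the chain models $(\bN^0|U)\rest\tau$ and $(\bN^1|U)\rest\tau$. This gives a common member of $\bK_0$ and $\bK_1$ of size $\le\nu$.
\end{proof}

\subsection{Interpolation Theorem}

The sentence given by Proposition \ref{chainsep} need not be chain-independent. We correct this by separating $\omega$ times, as one does to separate invariant analytic sets by an invariant Borel set (see \cite[Exercise 14.14]{Ke}).

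\begin{thm}\label{exist}
Let $\nu$ be a singular strong limit cardinal of cofinality $\omega$. Then $\Lind_\nu$ is a logic with interpolation between $\LL_{\nu^+\omega}$ and $\LL_{\nu^+\nu}$. Moreover, any two disjoint classes projective in $\Lind_\nu$ are separated by a sentence of $\Lind_\nu$, and every satisfiable sentence has a model of size $\le\nu$.
\end{thm}

\begin{proof}
Call a class $\KK$ of ordinary $\tau$-structures a \emph{shadow} if it is the class of underlying structures of a chain projective class. Every class projective in $\Lind_\nu$ is a shadow. So is the class of structures that satisfy a given $\tau$-sentence of $\LL_{\nu^+\nu}$ under at least one chain.

Write $\widehat\KK$ for the class of all chain models whose underlying structure is in $\KK$. We claim that if $\KK$ is a shadow, then $\widehat\KK$ is chain projective. Let $\KK$ come from the sentence $\phi$, and let $\phi'$ be a copy of $\phi$ in new symbols, with $\tau'$ and $U'$ in place of $\tau$ and $U$. Consider the sentence which says that:
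\begin{itemize}
\item the universe is the disjoint union of $U$ and a set $V\supseteq U'$;
\item $\phi'$ holds relativized to $V$;
\item $h$ is an isomorphism from the $\tau$-structure on $U$ onto the $\tau'$-structure on $U'$.
\end{itemize}
The last clause is in $\LL_{\nu^+\omega}$, so it does not require $h$ to preserve boundedness. The chains on $U$ and on $V$ can thus be chosen independently of each other. Hence this sentence shows that $\widehat\KK$ is chain projective.

Now let $\KK$ and $\KK'$ be disjoint classes projective in $\Lind_\nu$. We define shadows $\KK_n$ disjoint from $\KK'$, starting with $\KK_0:=\KK$. Given $\KK_n$, Proposition \ref{chainsep} yields a sentence $\psi_n$ that separates $\widehat{\KK_n}$ from $\widehat{\KK'}$. Let $\KK_{n+1}$ be the class of structures that satisfy $\psi_n$ under at least one chain. This is again a shadow disjoint from $\KK'$. Put
\[
\psi:=\bigvee_{n<\omega}\psi_n.
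\]
If a structure satisfies $\psi_n$ under one chain, it belongs to $\KK_{n+1}$, and so it satisfies $\psi_{n+1}$ under every chain. Thus $\psi$ is chain-independent. It separates $\KK$ from $\KK'$ by construction. Together with Lemma \ref{indlogic}, this proves all but the last assertion.

For that assertion, let $\phi\in\Lind_\nu$ be satisfiable, and apply Proposition \ref{chainsep} with both classes equal to the class of chain models of $\phi$.
\end{proof}

Combining existence with uniqueness, we obtain a description of Shelah's logic that involves no game.

\begin{cor}
Let $\kappa=\beth_\kappa$. A class is definable in $\LL^1_\kappa$ if and only if it is defined by a chain-independent sentence of $\LL_{\kappa\kappa}$.
\end{cor}

\begin{proof}
The cardinals $\nu=\beth_{\alpha+\omega}$, $\alpha<\kappa$, are cofinal in $\kappa$. So the chain-independent sentences of $\LL_{\kappa\kappa}$ form the increasing union of the corresponding logics $\Lind_\nu$. By Theorem \ref{exist}, this union is a logic with interpolation between $\LL_{\kappa\omega}$ and $\LL_{\kappa\kappa}$. Apply Theorem \ref{main}.
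\end{proof}

\section{Intervals without interpolation}\label{gaps}

We now show that countable cofinality is essential in Theorem \ref{exist}. At uncountable cofinality, interpolation forces a logic to characterize larger and larger ordinals.

Call an ordinal $\delta$ \emph{characterizable} in $\LL$ if the class of orders isomorphic to $(\delta,<)$ is strictly projective in $\LL$. The first step in the next proof is the classical method of pinning down ordinals by eventual domination (see \cite{BK}).

\begin{lem}\label{step}
Let $\LL\le\LL_{\infty\infty}$ have interpolation. If a cardinal $\mu$ of uncountable cofinality is characterizable in $\LL$, then so is some ordinal $\delta\ge\mu^+$.
\end{lem}

\begin{proof}
For $f,g:\mu\to\mu$, write $f<^*g$ if $f(\xi)<g(\xi)$ for all large enough $\xi<\mu$. This relation is well founded, since $\cf(\mu)>\omega$. Consider the functions $f$ with $f(\xi)<(|\xi|+\aleph_0)^+$ for all $\xi<\mu$. Any family $(f_\beta)_{\beta<\mu}$ of such functions has a strict $<^*$-upper bound of the same kind, namely
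\[
\xi\mapsto\sup\{f_\beta(\xi)+1:\beta\le\xi\}.
\]
Hence a linear order $W$ of size $\mu$ is a well order if and only if there are functions $f_w:\mu\to\mu$, for $w\in W$, with $f_v<^*f_w$ whenever $v<w$. Placing a second order of type $\mu$ on the universe of $W$, we see that the well orders of size $\mu$ form a strictly projective class.

The structures $(W,<)$ that are not well orders also form a strictly projective class. So there is a sentence $\psi$ that holds in every well order of size $\mu$, and all of whose models are well orders. By Lemma \ref{malitz}, there is a least ordinal $\delta\ge\mu$ in which $\psi$ fails. Then $\delta\ge\mu^+$.

A linear order $W$ has type $\delta$ if and only if $W\models\neg\psi$ and there is $c\in W$ such that:
\begin{itemize}
\item $\{v:v<c\}$ has type $\mu$;
\item $\{v:v<w\}$ satisfies $\psi$ for every $w\ge c$.
\end{itemize}
Indeed, these conditions make $W$ a well order, whose type is the least ordinal above $\mu$ in which $\psi$ fails. By (L2) and (L3), they describe a strictly projective class.
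\end{proof}

\begin{thm}\label{none}
Let $\cf(\lambda)>\omega$ and $k<\omega$. No logic $\LL$ with $\LL_{\lambda^+\omega}\le\LL\le\LL_{\infty\lambda^{+k}}$ has interpolation. In particular, no logic between $\LL_{\omega_2\omega}$ and $\LL_{\infty\omega_2}$ has interpolation.
\end{thm}

\begin{proof}
Suppose that $\LL$ is such a logic with interpolation. For each $n<\omega$, the class of sets of size $\le\lambda^{+n}$ is strictly projective in $\LL$. For $n=0$, we enumerate the set by $\lambda$ constants. A set has size $\le\lambda^{+(n+1)}$ if and only if it has a linear order in which every segment $\{v:v<w\}$ injects into one fixed subset of size $\le\lambda^{+n}$.

It follows that every characterizable ordinal $\delta$ has size $\le\lambda^{+k}$ (compare \cite{Ba}). Otherwise a sentence of $\LL$ in the empty signature would separate the sets of size $\le\lambda^{+k}$ from those of size $|\delta|$. But all pure sets of size $\ge\lambda^{+k}$ are $\LL_{\infty\lambda^{+k}}$-equivalent.

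The ordinal $\lambda$ is characterizable. So there is a largest $n\le k$ such that some ordinal $\delta$ of size $\mu:=\lambda^{+n}$ is characterizable. Then $\mu$ itself is characterizable. This is clear if $n=0$. If $n>0$, a linear order has type $\mu$ if and only if it embeds into an order of type $\delta$ on the same universe, and all its segments $\{v:v<w\}$ inject into one subset of size $\le\lambda^{+(n-1)}$.

Since $\cf(\mu)>\omega$, Lemma \ref{step} gives a characterizable ordinal of size greater than $\mu$. This contradicts the choice of $n$.
\end{proof}

If $\lambda^{+\omega}$ is a strong limit, the bound is sharp: Theorem \ref{exist} gives a logic with interpolation between $\LL_{\lambda^+\omega}$ and $\LL_{\infty\lambda^{+\omega}}$.

\begin{cor}\label{gch}
Assume \textup{GCH}. For an infinite regular cardinal $\kappa$, the following are equivalent:
\begin{enumerate}
\item Some logic between $\LL_{\kappa\omega}$ and $\LL_{\kappa\kappa}$ has interpolation.
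\item Some logic between $\LL_{\kappa\omega}$ and $\LL_{(2^{<\kappa})^+\kappa}$ has interpolation.
\item $\kappa$ is not the successor of a cardinal of uncountable cofinality.
\end{enumerate}
\end{cor}

\begin{proof}
Clearly (1) implies (2), and (2) implies (3) by Theorem \ref{none}. Assume (3). For $\kappa=\omega$ take first order logic, and for $\kappa=\omega_1$ take $\LL_{\omega_1\omega}$. If $\kappa=\nu^+$ with $\nu$ singular of cofinality $\omega$, then $\nu$ is a strong limit, and we take $\Lind_\nu$. In the remaining case $\kappa$ is inaccessible, so $\kappa=\beth_\kappa$, and we take $\LL^1_\kappa$.
\end{proof}

\section*{Further work}

We do not know whether Theorem \ref{nosharp} holds without the assumption on $0^\#$. By Theorem \ref{main}, a counterexample would be a logic above $\LL_{\kappa\omega}$ that has interpolation and the Skolem property and defines well order.

We have not proved uniqueness in the interval of Theorem \ref{exist}. The arguments of Section \ref{unique} choose cardinals above the complexity of an interpolant, and a sentence of $\LL_{\nu^+\nu}$ may leave no room for this below $\nu$. Is $\Lind_\nu$ at least the smallest logic with interpolation between $\LL_{\nu^+\omega}$ and $\LL_{\nu^+\nu}$?

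Finally, without GCH our results leave two kinds of regular cardinals undecided in Corollary \ref{gch}: the successors of singular cardinals of countable cofinality that are not strong limits, and the weakly inaccessible cardinals that are not inaccessible.

\end{document}
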